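\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide,latexsym,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\M{\mathbb{M}}\def\F{\mathbb{F}}\def\mm{\mathfrak{m}}
\def\HH{\mathcal{H}}\def\CC{\mathcal{C}}\def\DD{\mathcal{D}}\def\NN{\mathcal{N}}
\def\AA{\mathcal{A}}\def\BB{\mathcal{B}}\def\LL{\mathcal{L}}
\def\la{\lambda}\def\si{\sigma}\def\ep{\varepsilon}\def\fy{\varphi}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\ad}{ad}

\begin{document}

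\title{Multisummability and Artin approximation\\ for systems of moment differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{center}{\bf Abstract}\end{center}
We prove that every formal power series solution of an analytic system of moment differential equations can be approximated to any order by multisummable solutions, whose sums solve the system. Nothing is assumed on the number of equations or on their rank, and different moment derivatives may be nested with nonlinear operations. The quotients of the moment sequences are required to lie in a Hardy field of symbols, which covers the Caputo derivatives and the derivatives attached to the logarithmically perturbed Gevrey sequences. Isolated formal solutions are themselves multisummable. The levels are Carleman sequences, in general neither Gevrey sequences nor powers of the given ones. An example shows that the result fails for some kernels of summability.
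}

\section{Introduction}

This paper shows that summation in Carleman ultraholomorphic classes solves every formally solvable analytic system of moment differential equations, under a non-oscillation hypothesis on the moment sequences.

For ordinary differential equations two theorems describe the situation. B.~L.~J. Braaksma \cite{Braaksma} proved that the formal solutions of a system $z^ry'=F(z,y)$ are multisummable (see also \cite{RamisSibuya,Balser}). J.~Denef and L.~Lipshitz \cite{DL} proved that the formal solutions of an arbitrary system of algebraic differential equations can be approximated by differentially algebraic ones. The latter is a differential counterpart of the approximation theorem of M.~Artin \cite{Artin}.

Given a sequence $m=(m(n))_{n\in\N_0}$ of positive numbers, W.~Balser and M.~Yoshino \cite{BY} introduced the moment derivative
$$
\partial_m1=0,\qquad \partial_mz^n=a(n)z^{n-1},\qquad a(n)=\frac{m(n)}{m(n-1)},\quad n\in\N.
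$$
For $m(n)=\Gamma(1+\alpha n)$ this is the Caputo derivative of order $\alpha$ in the variable $z^{1/\alpha}$. For other sequences the formal solutions may have non-Gevrey growth. A.~Lastra, S.~Malek and J.~Sanz \cite{LMS} developed $\M$-summability for strongly regular sequences $\M$, and proposed to test it on algebraic and differential equations. The corresponding multisummability is due to J.~Jim\'enez-Garrido, S.~Kamimoto, A.~Lastra and J.~Sanz \cite{JKLS}. The applications known to us concern equations with constant coefficients \cite{Michalik,LMS,KM} and other families of a prescribed shape \cite{LMSu1,LMSu2,Remy}.

The obstacle to a general theory is that $\partial_m$ has no Leibniz rule. The elimination procedures of differential algebra and the usual gauge transformations are not available,so a system cannot be reduced to equations $F(z,y,\partial_my,\dots,\partial_m^ny)=0$. Moreover, a system can bring in the commutators of $\partial_m$ with $z$, and with them all the iterated differences of $a$. Its behavior is therefore not determined by the asymptotics of $a$. This leads us to assume that the quotients $a$ belong to a \emph{Hardy field of symbols} (Definition~\ref{defH}). A single such field contains the quotients of all the sequences $\Gamma(1+\alpha n)$ and of all the sequences $\M_{\alpha,\beta}=(n!^\alpha\prod_{k=0}^n\log^\beta(e+k))_n$, including the sequence $\M_{1,-1}$ of the level $1^+$.

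Our main result is Theorem~\ref{main}. \emph{Consider finitely many equations, formed from $z$ and finitely many unknowns by holomorphic functions and such moment derivatives, applied in any order. Every formal solution agrees, to any prescribed order, with a formal solution that is multisummable in all but finitely many directions, and whose sums solve the system. An isolated formal solution is itself multisummable.} In particular, Braaksma's theorem holds for all systems $z^{r_j}\partial_{m_j}y_j=F_j(z,y)$ (Corollary~\ref{coro}). The hypothesis on the sequences does not hold for every kernel in the sense of \cite{LMS}, and Example~\ref{counter} shows that it cannot be omitted, even for linear equations.

Section~\ref{secborel} adapts \'Ecalle's accelerations and Balser's splitting of multisummable series to our levels, using $\bar\partial$ estimates in the manner of E.~M.~Dyn'kin \cite{Dynkin}. Section~\ref{secpar} replaces formal reduction theory by a left parametrix for the linearized system, valid at all levels at once. It rests on two ideas from microlocal algebra: the approximate Ore condition, and the regularity of noncommutative determinants found by M.~Sato and M.~Kashiwara \cite{SK}. In Section~\ref{secrec} we estimate the successive Borel transforms, as in \cite{Braaksma}. The parametrix loses derivatives, and we compensate for this by a Newton scheme on shrinking sectors, in the spirit of J.~Moser \cite{Moser}. In the last section an arbitrary system is reduced to a recursive one, by differentiating degenerate equations as in \cite{Artin,DL,Malgrange}.

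\section{Preliminaries}

\subsection{Notation}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $\mm=z\C[[z]]$ and $\theta=z\,d/dz$. The order of vanishing of a series is $\val$, and $\C[[z]]$ carries the $z$-adic topology. The sector $S(d,\gamma)=\{|\arg z-d|<\pi\gamma/2\}$ lies in the Riemann surface of the logarithm, and \emph{near the direction $d$} means on some $S(d,\gamma)$. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Hardy fields of symbols}
A \emph{symbol} is a function holomorphic and of polynomial growth on some half-plane $\Re\la>x$. Symbols which agree on a half-plane are identified. Limits and the signs $O$, $o$, $\sim$ for symbols refer to $\Re\la\to\infty$, uniformly in $\Im\la$.

\begin{defi}\label{defH}
A \emph{Hardy field of symbols} is a field $\HH\supset\C(\la)$ of symbols, stable under $d/d\la$, under $\la\mapsto\la\pm1$ and under $b\mapsto\overline{b(\bar\la)}$, all of whose elements have a limit in $\C\cup\{\infty\}$.
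\end{defi}

We fix such a field. Since its elements are comparable, every finite dimensional subspace has a basis with $b_i=o(b_{i+1})$.

\begin{lemm}\label{lemH}
Let $b\in\HH\setminus\{0\}$.
\begin{itemize}
\item[(i)] $\la b'/b$ tends to a real number $\ind b$, and $b(\la)\sim\epsilon\,|b(|\la|)|\,e^{i(\ind b)\arg\la}$ for a constant $\epsilon$ of modulus $1$. In particular, $b(\la+1)\sim b(\la)$ and $|b(\la)|=|\la|^{\ind b+o(1)}$.
\item[(ii)] Both $b'$ and $b(\la+1)-b(\la)$ have index at most $\ind b-1$, where $\ind0=-\infty$.
\item[(iii)] If $b\to\infty$, then $(\log|b|)'(x)\ge x^{-2}$ for large real $x$.
\end{itemize}
\end{lemm}

\begin{proof}
The quotient of $b$ by its conjugate has a limit, so $\arg b(x)$ converges as $x\to+\infty$. The same holds for $\beta=\la b'/b$, unless $\beta=0$. The function $\log b(x)$ is a primitive of $\beta(x)/x$, it is $O(\log x)$, and its imaginary part is bounded. Hence the limit of $\beta$ is finite and real, and integration along the arc from $|\la|$ to $\la$ gives (i). As $b'=\beta b/\la$, (ii) follows. In (iii) the primitive has real part tending to $+\infty$, which forces $\arg\beta(x)\to0$ and $\ind\beta\ge0$.
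\end{proof}

By a \emph{radical} we mean a symbol $a$ with $a^\ell\in\HH\setminus\{0\}$ for some $\ell\in\N$, normalized so that $\arg a(x)\to0$. Radicals are comparable with one another and satisfy (i) with $\epsilon=1$.

\begin{exam}\label{exH}
Consider the functions $f(x,y)$ which are holomorphic on the product of a bounded sector, bisected by $\R_+$ and of opening greater than $\pi$, with a disc around $0$, and which have a $1$-Gevrey expansion in $x$, uniformly in $y$. The finite sums of terms
$$\la^\alpha(\log\la)^\beta f(1/\la,1/\log\la),\qquad\alpha,\beta\in\R,$$
form a ring stable under the operations in Definition~\ref{defH}. Group the terms according to $(\alpha,\beta)$ modulo $\Z^2$. By Watson's lemma, a nonzero sum is asymptotic to a nonzero multiple of some $\la^\alpha(\log\la)^\beta$. So the field of fractions $\HH_0$ is a Hardy field of symbols. It contains $\la^\alpha\log^\beta(e+\la)$ and, by Stirling's expansion, $\Gamma(1+\alpha\la)/\Gamma(1+\alpha\la-\alpha)$ for $\alpha>0$.
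\end{exam}

A symbol $\beta$ is the Laplace transform of a distribution $k_\beta$ supported in $[0,\infty)$. For a smooth function $f$ on a ray we put
$$f_\tau(z)=f(e^{-\tau}z),\qquad\beta(\theta)f=\langle k_\beta(\tau),f_\tau\rangle.$$
This makes sense if $f$ vanishes near the origin. Let $\HH_+$ be the ring of elements of $\HH$ which are holomorphic and of polynomial growth on $\Re\la>-1$. For $b\in\HH_+$, Laplace inversion on $\Re\la=-1/2$ gives $J\in\N$ and $k\in L^1(0,\infty)$ with
\begin{equation}\label{kernel}
b(\theta)f=\int_0^\infty k(\tau)\big((\theta+1)^Jf\big)_\tau\,d\tau .
\end{equation}
So $b(\theta)$ also acts on functions whose $\theta$-derivatives are bounded near the origin, and $b(\theta)z^n=b(n)z^n$. In both cases the map $\beta\mapsto\beta(\theta)$ is multiplicative, $\beta(\theta)z=z\beta(\theta+1)$, and the operators are \emph{causal}: the value at $z$ depends only on $f$ on $(0,z]$.

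\subsection{Expressions and recursive systems}
An \emph{operator of $\HH$} is a map of $\C[[z]]$ of the form $Dz^n=b_nz^{n-e}$, where $e\in\N_0$, $b_n=0$ for $n<e$, and $b_n=b(n)$ for large $n$, with $b\in\HH$. The derivative $\partial_m$ is one if its quotients are eventually the values of an element of $\HH$. If a holomorphic function has an asymptotic expansion in a sector, we write it as $p+z^Kv$, with $p$ a polynomial, $v$ bounded and $K$ large, and we set
$$D(p+z^Kv)=Dp+z^{K-e}b(\theta+K)v.$$
This does not depend on $K$.

\begin{defi}
An \emph{expression} in $y=(y_1,\dots,y_N)$ is obtained from $z$ and the $y_i$ by finitely many applications of operators of $\HH$ and substitutions in germs of holomorphic functions of several variables. It is \emph{defined at} $\hat y\in\C[[z]]^N$ if each germ is holomorphic at the constant terms of its arguments. It is \emph{normal} if it is defined at $0$ and all its operators are of the form $b(\theta)$ with $b\in\HH_+$. The unknowns of a normal expression range over $\mm$.

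A \emph{recursive system} is a system $w=z\Phi(w)$, where $\Phi$ is a vector of normal expressions.
\end{defi}

The coefficient of $z^n$ in a normal expression is a polynomial in the coefficients of degree at most $n$ of the unknowns. Hence a recursive system has exactly one solution $\hat w$ with components in $\mm$.

\begin{lemm}\label{taylor}
\begin{itemize}
\item[(i)] Let $E$ be defined at $\hat y$, and let $p$ be the Taylor polynomial of $\hat y$ of degree $K$. If $K$ is large, $E(p+z^Kv)$ is a normal expression in $v$.
\item[(ii)] Let $E$ be normal. Its linearization $dE(y)$ is a row of operators $\sum_kz^ke_k(\theta)$, where $e_k$ has entries in $\HH_+$ and depends only on $y$ modulo $z^{k+1}$. If $p\in\mm^N$ is polynomial and $0\le q<K$, then
$$E(p+z^Kv)=E(p)+z^K\Big(\sum_{k\le q}z^ke_k(\theta+K)v+z^{q+1}E_1(v)\Big),$$
where $E(p)$ converges, $E_1$ is normal, and the $e_k$ are computed at $p$.
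\end{itemize}
\end{lemm}

\begin{proof}
We argue by induction on the construction of $E$. In (i) one proves that $E(p+z^Kv)=E(p)+z^{K-j}E_1(v)$, with $E(p)$ convergent, $E_1$ normal, $E_1(0)=0$ and $j$ independent of $K$. For an operator one uses $Dz^i=z^{i-e}b(\theta+i)$, where $b(\la+i)\in\HH_+$ for large $i$. For a substitution one uses Taylor's formula. The same two identities give (ii).
\end{proof}

In particular, if $p$ is a Taylor polynomial of $\hat w$ of degree at least $K$, the change $w=p+z^Kv$ turns a recursive system into a recursive system. In its linearization, $\theta$ is replaced by $\theta+K$.

Suppose that $|\cdot|_j$, $j\in\N_0$, are increasing submultiplicative seminorms, and that $|b(\theta)f|_j\le C|f|_{j+J_b}$ for every $b\in\HH_+$. Another induction shows that for a normal expression $E$ with constant term $e_0$, and for each $j$, there are $J,C,\ep$ such that
\begin{equation}\label{tame}
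|E(w)-e_0|_j\le C(|z|_J+|w|_J)\qquad\text{whenever }|z|_J+|w|_J\le\ep.
\end{equation}
They depend on the seminorms only through the constants in the hypothesis.

\begin{lemm}\label{gevrey}
The solution of a recursive system is a Gevrey series.
\end{lemm}

\begin{proof}
Use $|f|_{j,T}=\sum_{n\le T}|f_n|(1+n)^j\rho^nn!^{-S}$, and take for $S$ the integer $J$ given by \eqref{tame} for $\Phi$ and $j=0$. Then $|\hat w|_{S,T}\le2^S\rho\,|\Phi(\hat w)|_{0,T-1}$. For small $\rho$, induction on $T$ gives $|\hat w|_{S,T}\le\ep/2$ for all $T$.
\end{proof}

\subsection{Carleman classes and multisummability}
Let $a$ be a radical of index $s$ which tends to infinity. For large $x_*$ the function $\mu(x)=|a(x+x_*)/a(x_*)|$ increases on $[0,\infty)$, and $s(\mu):=\sup x\mu'(x)/\mu(x)$ is as close to $s$ as we wish. These functions, and the constant $1$, will be called \emph{weights}. The sequence $\M^\mu$ given by $M_n=\mu(1)\cdots\mu(n)$ is logarithmically convex, and
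\begin{equation}\label{Mmu}
e^{-s(\mu)n}\mu(n)^n\le M_n\le\mu(n)^n.
\end{equation}
We call it a \emph{level} of $\HH$. Up to equivalence it does not depend on $x_*$, and its index $\omega(\M^\mu)$ in the sense of \cite{LMS,JKLS} is $s$. For $s>0$ it is strongly regular and admits a nonzero proximate order (see \cite[Section 2.3]{JKLS}). We also allow $s=0$. The levels of $\HH_0$ are equivalent to sequences $\M_{\alpha,\beta}$.

A series $\hat f=\sum f_nz^n$ is \emph{$\M$-bounded} if $|f_n|\le C^{n+1}M_n$. It is the \emph{$\M$-expansion} of $f$ on a set if $|f(z)-\sum_{k<n}f_kz^k|\le C^{n+1}M_n|z|^n$ there, for all $n$. It is \emph{$\M$-summable in direction $d$} if it is the $\M$-expansion of a holomorphic function on a bounded sector bisected by $d$ of opening greater than $\pi\omega(\M)$.

\begin{defi}\label{defmulti}
Let $\M_1,\dots,\M_r$ be levels with indices $s_1>\dots>s_r\ge0$. A multidirection $(d_1,\dots,d_r)$ is \emph{admissible} if $|d_j-d_{j+1}|\le\pi(s_j-s_{j+1})/2$. A series $\hat f$ is \emph{multisummable in this multidirection} if, for some $\ell\in\N$, the series $\hat f(z^\ell)$ is a sum of series which are $\M_j^{1/\ell}$-summable in direction $d_j/\ell$, $1\le j\le r$. The \emph{sum} of $\hat f$ is obtained by adding their sums and returning to the variable $z$.

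We say that $\hat f$ is \emph{multisummable} if it converges, or if there are levels $\M_j$ and sets $\Sigma_j\subset\R$, finite modulo $2\pi$, such that it is multisummable in every admissible multidirection with $d_j\notin\Sigma_j$.
\end{defi}

This is the notion in \cite{JKLS}, with the usual ramification for large indices. For small $\eta>0$ the $j$-th summand is also summable in the Gevrey sense of order $(s_j+\eta)/\ell$. So the sum does not depend on the decomposition, by the uniqueness of Gevrey multisums \cite[Chapter 10]{Balser}.

\section{Borel transforms and multisummability}\label{secborel}

Let $\si>0$. On a ray we write $\zeta=u^\si e^{i\vartheta}$ and $t=\log|\zeta|$, so that $\theta=\partial_t$. We define the Borel transform on $\mm$, the convolution and the Laplace transform by
$$
\BB_\si z^n=\frac{\zeta^n}{\Gamma(\si n)},\qquad
\frac{\fy*\psi}{u}=\int_0^u\frac{\fy}{u}(u')\,\frac{\psi}{u}(u-u')\,du',\qquad
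\LL_\si\fy(z)=\int_0^\infty\fy(\zeta)e^{-(\zeta/z)^{1/\si}}\frac{du}{u}.
$$
Constants are adjoined as multiples of a unit, and all transforms leave them unchanged. The map $\BB_\si$ sends products to convolutions. Dilations are automorphisms of the convolution, and $\theta$ is a derivation. Convolution with $\BB_\si z^k$ is the operator
\begin{equation}\label{zk}
\zeta^k\,\Gamma(\si\theta)/\Gamma(\si\theta+\si k),
\end{equation}
which we still denote by $z^k$.

For a normal expression $E$, let $E^\si(\fy)$ be obtained by replacing $z$ by $\BB_\si z$ and products by convolutions. It is defined whenever all $\theta^j\fy$ are $O(|\zeta|)$ at the origin, since $k$-fold convolutions are locally $O(C^k|\zeta|^k/\Gamma(\si k))$. It depends causally on $\fy$. If $\BB_\si\hat w$ is entire, then $E^\si(\BB_\si\hat w)=\BB_\si E(\hat w)$.

Let $\mu$ be a weight with $s(\mu)<\si$. The function $x\mu(x)^{-1/\si}$ increases from $0$ to $\infty$, and its inverse $V$ satisfies
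\begin{equation}\label{V}
V(u)=u\,\mu(V(u))^{1/\si}.
\end{equation}
Thus $V(u)/u\ge1$ is nondecreasing, $V$ is superadditive, and $V(u)=O(|\zeta|^{1/(\si-s(\mu))})$ at infinity. A holomorphic function on an unbounded sector has \emph{type $(\si,\mu)$} if, on every proper subsector, it is $O(|\zeta|)$ at the origin and bounded by $Ce^{V(Cu)}$.

\begin{lemm}\label{coef}
A series $\hat f\in\mm$ is $\M^\mu$-bounded if and only if $\BB_\si\hat f$ is entire and of type $(\si,\mu)$ in all directions.
\end{lemm}

\begin{proof}
Assume that $\hat f$ is $\M^\mu$-bounded. By \eqref{Mmu}, for a suitable $C$ and $x=V(Cu)$, the $n$-th term of $\BB_\si\hat f$ is at most
$$C2^{-n}\Big(\frac{x\mu(x)^{-1/\si}}{n\mu(n)^{-1/\si}}\Big)^{\si n}\le C2^{-n}\max\{1,(x/n)^{\si n}\}\le C2^{-n}e^{\si x}.$$
For the converse, apply Cauchy's inequality on the circle where $V(Cu)=n$.
\end{proof}

For $\nu\ge1$ and $T\in(0,\infty]$ we put $W(u)=W_\nu(u)=V(\nu u)$ and, on a given ray,
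$$|\fy|_j=|\fy|_{j,T,\nu}=\sum_{i\le j}\frac1{i!}\int_0^T|\theta^i\fy|\,e^{-W}\frac{du}{u}.$$
These seminorms are submultiplicative for convolution, and $|\fy_\tau|_j\le|\fy|_j$ for $\tau\ge0$. By \eqref{kernel}, the estimate \eqref{tame} holds for them, uniformly in $T$, $\nu$ and the ray. Moreover $|\BB_\si z|_j=O(\nu^{-\si})$. If $\fy$ tends to $0$ at the origin, integration of $\theta\fy$ gives
\begin{equation}\label{sup}
|\fy(\zeta)|\le\si|\fy|_1\,e^{W(u)},\qquad u\le T.
\end{equation}

We recall some classical facts (see \cite[Chapters 5, 6 and 11]{Balser} and \cite{Braaksma}). For $0<\si'<\si$, \'Ecalle's acceleration is the operator $\AA\fy(\zeta')=\int_0^\infty\fy(\zeta)\mathcal K(\zeta/\zeta')\,du/u$ which sends $\BB_\si z^n$ to $\BB_{\si'}z^n$. Its kernel is holomorphic on $S(0,\si-\si')$, and on proper subsectors it is $O(\exp(-c|y|^{1/(\si-\si')}))$. If $\fy$ has type $(\si,\mu)$ on $S(d,\gamma)$ and $s(\mu)<\si'$, then $\AA\fy$ is holomorphic on $S(d,\gamma+\si-\si')$ and $O(|\zeta'|)$ at the origin. The operator $\AA$ preserves convolutions, and $\LL_\si$ turns them into products. If $\fy$ has type $(\si,1)$, then $\AA\fy$ has type $(\si',1)$ and $\LL_{\si'}\AA\fy=\LL_\si\fy$. Finally, if $\hat f$ is the $(n!^\si)$-expansion of $f$ on a sector bisected by $d$ of opening greater than $\pi\si$, then $\BB_\si\hat f$ has type $(\si,1)$ near $d$ and $f=\LL_\si\BB_\si\hat f$.

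\begin{lemm}\label{transfer}
Let the components of $\fy$ have type $(\si,\mu)$ on a sector, and let $E$ be normal. Then $E^\si(\fy)$ has type $(\si,\mu)$, up to a constant. If $s(\mu)<\si'<\si$, then $\AA E^\si(\fy)=E^{\si'}(\AA\fy)$. If $\mu=1$, then $\LL_\si E^\si(\fy)=E(\LL_\si\fy)$ near the origin.
\end{lemm}

\begin{proof}
By Cauchy's estimates, $|\fy|_{j,\infty,\nu}\to0$ as $\nu\to\infty$, uniformly on proper subsectors. So the series defining $E^\si(\fy)$ converge in these norms, and \eqref{tame} and \eqref{sup} give the type. The value of $\AA\psi$ at a point, and that of $\LL_\si\psi$ at a small point if $\mu=1$, are bounded by $C|\psi|_{0,\infty,\nu}$. Both transforms are multiplicative and commute with dilations, hence with the operators \eqref{kernel}.
\end{proof}

\begin{lemm}\label{split}
Let $\si<1$, and let $\mu,\tilde\mu$ be weights with $\tilde\mu=o(\mu)$ and $s(\mu),s(\tilde\mu)<\si$. Suppose that $\hat f\in\mm$ is $\M^\mu$-bounded and that $\fy=\BB_\si\hat f$ has type $(\si,\tilde\mu)$ near $d$. Then $\hat f=\hat f_1+\hat f_2$ in $\mm$, where $\hat f_2$ is $\M^{\tilde\mu}$-bounded and $\hat f_1$ is the $\M^\mu$-expansion of a holomorphic function $f_1$ on a sector bisected by $d$ of opening greater than $\pi\si$. If $\tilde\mu=1$, one may take $\hat f_2=0$ and $f_1=\LL_\si\fy$.
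\end{lemm}

\begin{proof}
Let the type estimate hold for $|\arg\zeta-d|\le\delta$, with $\delta$ small. Choose a smooth function $\vartheta(\phi)$ of $\phi=\arg z$ such that $\vartheta-\phi$ is $2\pi$-periodic, $|\vartheta-\phi|<\pi\si/2$, and $|\vartheta-d|\le\delta$ on the arc $|\phi-d|\le(\pi\si+\delta)/2$. Choose a smooth cutoff $\chi(\phi)$, supported in that arc and equal to $1$ on the sector $I=\{|\phi-d|<\pi\si/2+\delta/4\}$.

For small $|z|$ define $x$ by $\mu(x)|z|=\ep_0$, and put $Z=|z|x^\si e^{i\vartheta(\phi)}$. Define $\tilde x\ge x$ and $\tilde Z$ in the same way from $\tilde\mu$, with $\tilde x=\infty$ if $\tilde\mu=1$. On a small punctured disc set
$$F(z)=\Big(\int_0^Z+\chi(\phi)\int_Z^{\tilde Z}\Big)\fy(\zeta)e^{-(\zeta/z)^{1/\si}}\frac{d\zeta}{\si\zeta}.$$
If $\ep_0$ is small, then $V(Cu)\le x$ on $[0,Z]$, and \eqref{V} gives $V(Cu)\le C\ep_0^{1/\si}u|z|^{-1/\si}$ there. The same holds on $[0,\tilde Z]$ for the function $V$ attached to $\tilde\mu$. By Lemma~\ref{coef} and the hypothesis, $\fy(\zeta)e^{-(\zeta/z)^{1/\si}}$ is thus $O(\exp(-cu|z|^{-1/\si}))$ on the paths of integration. Since $x$ exceeds a positive power of $1/|z|$, the usual expansion of Laplace integrals shows that $F$ has the Poincar\'e expansion $\hat f$.

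Only the endpoints and $\chi$ contribute to $\bar\partial F$, and $\bar\partial\log Z=O(x/|z|)$ by Lemma~\ref{lemH}(iii). Hence $\bar\partial F=O(|z|^{-1}e^{-cx})$ everywhere, and $\bar\partial F=O(|z|^{-1}e^{-c\tilde x})$ on $I$. From $\mu(x)\le\mu(n)(1+x/n)^{s(\mu)}$ and \eqref{Mmu} we get $|\bar\partial F|\le C^{n+1}M_n|z|^n$ for all $n$, with $\M=\M^\mu$ everywhere and $\M=\M^{\tilde\mu}$ on $I$.

The Cauchy transform $\pi^{-1}\iint h(\xi)(z-\xi)^{-1}dA(\xi)$ of a function satisfying such bounds has an $\M$-expansion on the disc. Indeed, the remainder of order $n$ is $z^n$ times the Cauchy transform of $\xi^{-n}h$. Let $F_2$ and $F_1$ be the Cauchy transforms of the restrictions of $\bar\partial F$ to $I$ and to its complement, normalized to vanish at $0$. Then $F-F_1-F_2$ is bounded and holomorphic, so it extends across $0$. The function $f_1=F-F_2$ on $I$ and the expansion $\hat f_2$ of $F_2$ have the required properties. If $\tilde\mu=1$, then $F_2=0$.
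\end{proof}

\begin{prop}\label{chain}
Let $\mu_1,\dots,\mu_r$ be unbounded weights with indices $s_1>\dots>s_r\ge0$, and put $\mu_{r+1}=1$. Let $\si_j=s_j+\eta>s(\mu_j)$, and let $(d_j)$ be admissible. Suppose that $\hat f\in\mm$ is $\M^{\mu_1}$-bounded and that each of the functions
$$\fy_1=\BB_{\si_1}\hat f,\qquad\fy_{j+1}=\AA\fy_j\quad(\text{acceleration from }\si_j\text{ to }\si_{j+1})$$
satisfies: $\fy_j$ has type $(\si_j,\mu_{j+1})$ near $d_j$. Then $\hat f$ is multisummable in $(d_j)$, with levels $\M^{\mu_j}$ and sum $\LL_{\si_r}\fy_r$.
\end{prop}

\begin{proof}
Passing to $\hat f(z^\ell)$ replaces $\fy_j,\si_j,\mu_j$ by $\fy_j(\zeta^\ell),\si_j/\ell,\mu_j^{1/\ell}$ and leaves $V$ unchanged. So we may assume $\si_1<1$. Lemma~\ref{split} settles the case $r=1$, and for $r>1$ it gives $\hat f=\hat f_1+\hat f_2$. The function $\BB_{\si_1}\hat f_1$ has type $(\si_1,1)$ near $d_1$. Its successive accelerations have type $(\si_j,1)$ near $d_j$, and the Laplace transform of the last one is $f_1$. By the proof of Lemma~\ref{coef}, $\BB_{\si_1}\hat f_2$ may be accelerated termwise, which gives $\BB_{\si_2}\hat f_2$. By subtraction, $\hat f_2$ satisfies the hypotheses for the levels $2,\dots,r$, and induction applies.
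\end{proof}

\section{A parametrix for the linearized system}\label{secpar}

We fix a recursive system $w=z\Phi(w)$ with $N$ unknowns and solution $\hat w$. Let $\CC$ be the algebra of the values $E(\hat w)$ of normal expressions; it is stable under $\theta$. Consider the skew series $\sum_kz^kp_k(\theta)$, with $p_k\in\HH$ and $p(\theta)z=zp(\theta+1)$. Let $\DD$ be the subring generated by $\CC$ and $\HH$. Its elements are sums of \emph{words} $f_1b_1(\theta)\cdots f_nb_n(\theta)$, with $f_i\in\CC$ and $b_i\in\HH$. The linearization $L=I-z\,d\Phi(\hat w)$ is a matrix over $\DD$, and $L\equiv I$ modulo $z$.

The indices of the coefficients of an element of $\DD$ are bounded above. For $s>0$ put
$$\ord_s\sum_kz^kp_k(\theta)=\max_k(\ind p_k-sk).$$
This function is ultrametric. It is additive on products, as one sees by looking at the least $k$ attaining the maximum in each factor. By Lemma~\ref{lemH}(ii),
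\begin{equation}\label{comm}
\ord_s(PQ-QP)\le\ord_sP+\ord_sQ-1.
\end{equation}
The skew polynomial ring $\HH[z]$ is Euclidean, so it has a skew field of fractions. Its completion $\F_s$ for $\ord_s$ is a skew field containing $\DD$. The order of a matrix is the largest order of its entries.

\begin{prop}\label{param}
There are a matrix $\Lambda$ over $\DD$ and $P\in\DD$, with $P\equiv1$ modulo $z$, such that
$$\ord_s(\Lambda L-PI)\le\ord_sP-1\qquad\text{for all }s>0.$$
\end{prop}

\begin{proof}
Let $S\ge0$ bound the indices of all coefficients of $L$. We first show that Gaussian elimination without row exchanges applies to $L$ in every $\F_s$, with pivots of order at least $-NS$.

Assume first that $L$ is polynomial in $z$, and let $L^{(k)}$ be its leading $k\times k$ block. By the Euclidean algorithm, row exchanges and additions of left multiples of rows over $\HH[z]$ make $L^{(k)}$ triangular, with diagonal entries $P_1,\dots,P_k$. Reduction modulo $z$ shows that the product of their constant terms is $\pm1$. Hence $L^{(k)}$ is invertible, and the order $\delta_k$ of its Dieudonn\'e determinant \cite{Dieudonne} satisfies $\delta_k=\sum_i\ord_sP_i\ge0$. Elimination with a pivot of largest order never increases the order of a matrix, so also $\delta_k\le kS$. The $k$-th pivot of $L$ has order $\delta_k-\delta_{k-1}\ge-NS$. For general $L$, the polynomial truncations converge to $L$ in $\F_s$. By induction on $k$, their $k$-th pivots converge to that of $L$, which is thus nonzero and obeys the same bound.

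Call a family $x=(x_s)\in\prod_s\F_s$ \emph{approximable} if $\sup_s\ord_sx<\infty$ and, for every $J$, there are $P,Q\in\DD$, with $P\equiv1$ modulo $z$, such that $\ord_s(x-P^{-1}Q)\le-J$ for all $s$. Put $(\ad P)Q=PQ-QP$. The binomial formula gives $P^JQ=Q_JP+(\ad P)^JQ$ with $Q_J\in\DD$. By \eqref{comm},
$$\ord_s(QP^{-1}-P^{-J}Q_J)\le\ord_s(QP^{-1})-J\qquad\text{for all }s.$$
Apply this to the middle factors of $P^{-1}(Q\tilde P^{-1})\tilde Q$ and of $P^{-1}(P\tilde P^{-1})\tilde Q$. It follows that products of approximable families are approximable, and that finitely many of them can be approximated with a common denominator. So they form a ring, which contains $\DD$.

Let $x$ be approximable, with $\ord_sx\ge-C$ for all $s$, and take $J>C$. Since $\ord_sP\ge0$, we have $\ord_sQ\ge-C$ for all $s$. Letting $s\to\infty$ shows that $Q$ has a nonzero constant term $q_0$. Then $(q_0^{-1}Q)^{-1}q_0^{-1}P$ differs from $x^{-1}$ by an element of order at most $2C-J$. So $x^{-1}$ is approximable.

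By the first part, the entries of $L^{-1}$ are therefore approximable. It suffices to choose $P$ and $\Lambda$ with $\ord_s(P^{-1}\Lambda-L^{-1})\le-S-1$ for all $s$.
\end{proof}

For $b\in\HH$, $f\in\CC$ and $n\in\N$ define $R_n(b,f)$ by
\begin{equation}\label{leibniz}
b(\theta)f=\sum_{i<n}\frac{\theta^if}{i!}\,b^{(i)}(\theta)+R_n(b,f).
\end{equation}
By Taylor's formula, all its coefficients have index at most $\ind b-n$. Consider a word $Xb(\theta)f\tilde b(\theta)$, where $X$ ends with an element of $\CC$. Let $j\ge1$ be an integer greater than $1+\ind\tilde b$, and greater than the sum of the numbers $1+\max(\ind,0)$ over the symbols in $X$. We apply \eqref{leibniz} with $n\ge\ind b+2j+3$. This yields shorter words and the term
\begin{equation}\label{rem}
X\,R_n(b,f)\,\tilde b(\theta),
\end{equation}
whose coefficients have index at most $-1$. A finite sum of such terms will be called a \emph{remainder}. By induction, every element of $\DD$ can be rewritten as a finite sum
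\begin{equation}\label{expand}
\sum_iA_i\,b_i(\theta)+R,\qquad A_i\in\CC,\quad b_i=o(b_{i+1}),\quad R\text{ a remainder}.
\end{equation}

\begin{prop}\label{normal}
There are $q\in\N_0$, constants $\gamma_1,\dots,\gamma_q\ne0$ and radicals $a_1,\dots,a_q$ tending to infinity, with $a_{l+1}=O(a_l)$, having the following property. Put
$$B_k=a_1\cdots a_k,\qquad P_0=(1-\gamma_1za_1(\theta))\cdots(1-\gamma_qza_q(\theta)).$$
After a change of unknown $w=p+z^Kv$, the rewriting \eqref{expand} of $\Lambda L$ takes the form
\begin{equation}\label{nf}
\Lambda L=P_0I+\sum_{k=0}^qz^k\ep_k(\theta)+\sum_iz\tilde A_i\,z^qb_i(\theta)+R.
\end{equation}
Here $\ep_k=o(B_k)$ are matrices of symbols, $b_i=O(B_q)$, the $\tilde A_i$ are matrices over $\CC$, and $R$ is a matrix of remainders.
\end{prop}

\begin{proof}
Write $P=\sum z^kp_k(\theta)$ in the form \eqref{expand}. Let $b_*$ be the largest $b_i$ with $A_i\ne0$, and let $q$ be the order of vanishing of its coefficient. Since $p_0=1$, we have $1=O(b_*)$. Hence $p_k=O(p_q)$ for all $k$, and $p_k=o(p_q)$ for $k<q$.

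We use the Newton polygon of $\sum_{k\le q}p_kz^k$ in the ordered divisible group of growth classes of radicals. Let $(B_k)_{k\le q}$ be the least logarithmically concave majorant of $(p_k)$, represented so that $a_l=B_l/B_{l-1}$ is one and the same radical $a$ along each edge. All the $a_l$ tend to infinity. On an edge $k_0\le k\le k_1$, the limits of $p_k/(p_{k_0}a^{k-k_0})$ are the coefficients of a polynomial $\prod_{k_0<l\le k_1}(1-\gamma_lX)$, with $\gamma_l\neq0$. Multiplying out, and using $a_l(\la+1)\sim a_l(\la)$, we find that the coefficient of $z^k$ in $P_0$ is $p_k+o(B_k)$ for $k\le q$.

Put $B_k=B_q$ for $k>q$. The sequence $\ind B_k$ is concave and nondecreasing, and it dominates $\ind p_k$. So $\inf_{s>0}(\ord_sP+sk)\le\ind B_k$. By Proposition~\ref{param}, the coefficient of $z^k$ in $\Lambda L-PI$ has index at most $\ind B_k-1$.

Now write $\Lambda L=\sum A_ib_i(\theta)+R$. All coefficients of $\Lambda L$ are $O(B_q)$, so $A_i=0$ unless $b_i=O(B_q)$. Splitting $A_i$ as a polynomial of degree at most $q$ plus $z^{q+1}\tilde A_i$ gives \eqref{nf}. Finally, make the change $w=p+z^{q+1}v$, and replace $\theta$ by $\theta+q+1$ in all words. This preserves the asymptotics of the symbols and, by Lemma~\ref{taylor}(ii), the entries of $\tilde A_i$ become values of normal expressions at $\hat v$.
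\end{proof}

From now on we assume that this change has been made, and we call the unknown $w$ again.

\section{Multisummability for recursive systems}\label{secrec}

Let $\si>0$, let $\mu$ be a weight with $s(\mu)<\si$, and let $I$ be a compact interval of directions. We say that $(\si,\mu,I)$ is \emph{adapted} if, for each $l=1,\dots,q$, one of the following holds:
\begin{itemize}
\item[(a)] $a_l(\la)=O(\mu(|\la|))$;
\item[(b)] $\ind a_l>\si$;
\item[(c)] $0<\si-\ind a_l<1$, and the distance from $I$ to $-\arg\gamma_l+2\pi\Z$ exceeds $\pi(\si-\ind a_l)/2$.
\end{itemize}
We fix an adapted triple and work on the rays with directions in $I$. A \emph{test function} is a smooth function on the ray which vanishes for $u\le1$, that is, for $t\le0$. For finite $T$ put
$$\|g\|^2=\int_0^T|g|^2u^{-2}e^{-2W}du=\frac1\si\int_{u<T}|g|^2e^{-2\Omega}dt,\qquad\Omega=W+\tfrac12\log u.$$
Since $W/u$ is nondecreasing, $d\Omega/dt\ge W/\si\ge\nu/\si$ for $t\ge0$. By Young's inequality and this bound,
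\begin{equation}\label{young}
\|f*g\|\le|f|_0\|g\|,\qquad\|g_\tau\|\le e^{-\nu\tau/\si}\|g\|\quad(\tau\ge0).
\end{equation}
Constants below are independent of $T$, of the ray and of $\nu$, provided $\nu$ is large.

\begin{lemm}\label{planch}
Let $\beta$ be a symbol, holomorphic and bounded on $\Re\la\ge x$. Let $g\in L^2_{\rm loc}$ vanish for $t<t_0$. Let $\varpi=e^{-2xt}\chi(t)$, where $\chi\ge0$ is nonincreasing on $[t_0,\infty)$ and eventually zero. Then
$$\int|\beta(\theta)g|^2\varpi\,dt\le\sup_{\Re\la\ge x}|\beta|^2\int|g|^2\varpi\,dt.$$
If $\Re\beta\ge0$ on the half-plane, then $\Re\int(\beta(\theta)g)\,\bar g\,\varpi\,dt\ge0$.
\end{lemm}

\begin{proof}
On $L^2(e^{-2xt}dt)$ the operator $\beta(\theta)$ is the Fourier multiplier $\beta(x+i\,\cdot)$, and it is causal by the Paley--Wiener theorem. If $\chi$ is the indicator function of $\{t<t_1\}$, apply Plancherel's theorem to $\chi g$. A general $\chi$ is a superposition of such functions.
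\end{proof}

Since $z^k\beta(\theta)=(\beta/\beta_1)(\theta-k)\,z^k\beta_1(\theta)$, it follows that for test functions, and for $\beta_1$ without zeros,
\begin{equation}\label{dom}
\|z^k\beta(\theta)g\|\le C\|z^k\beta_1(\theta)g\|\qquad\text{if }\beta=O(\beta_1).
\end{equation}
If $\beta=o(\beta_1)$, the constant tends to $0$ as $\nu\to\infty$.

\begin{lemm}\label{model}
For large $\nu$ and every test function $g$, we have $\sum_{k=0}^q\|z^kB_k(\theta)g\|\le C\|P_0g\|$.
\end{lemm}

\begin{proof}
Consider first one factor $1-F$, where $F=\gamma_lz\beta_l(\theta)$ and $\beta_l\sim a_l$. By \eqref{zk}, $F=\gamma_l\zeta\beta(\theta)$ with $\beta\sim a_l(\la)(\si\la)^{-\si}$. We claim that
\begin{equation}\label{one}
\|g\|+\|Fg\|\le C\|(1-F)g\|.
\end{equation}

In case (a), $|\beta|\le C\mu(x)x^{-\si}$ on $\Re\la\ge x$ for large $x$. Let $g_n$ be the restriction of $g$ to $n\le t<n+1$, and let $x_n=W(e^{n/\si})/\si-2$. By \eqref{V}, $\mu(x_n)x_n^{-\si}\le C\nu^{-\si}e^{-n}$. Lemma~\ref{planch}, with the weight $e^{4(t-n)-2\Omega}$, gives $\|e^{t-n}Fg_n\|\le C\nu^{-\si}\|g_n\|$. Since $Fg_n$ vanishes for $t<n$, the Cauchy--Schwarz inequality yields
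$$\|Fg\|^2\le C\sum_n\|e^{t-n}Fg_n\|^2\le C\nu^{-2\si}\|g\|^2.$$

In case (b), $1/\beta\to0$. As $|\zeta|\ge1$ on the support of $Fg$, the identity $g=\beta(\theta)^{-1}(\gamma_l\zeta)^{-1}Fg$ gives $\|g\|\le\frac12\|Fg\|$.

In case (c), $\beta$ is bounded and $|\arg\beta|\le\pi(\si-\ind a_l)/2+o(1)$. So the values of $-\gamma_le^{i\vartheta}\beta$ lie in a closed sector of opening less than $\pi$ which avoids the negative axis. There is then a constant $\xi$ of modulus $1$ with $\Re\xi\ge c$ and $\Re(-\xi\gamma_le^{i\vartheta}\beta)\ge0$. Lemma~\ref{planch}, with the weight $e^{t-2\Omega}$, gives $\Re\,\xi\langle(1-F)g,g\rangle\ge c\|g\|^2$.

In each case \eqref{one} follows. Let now $D_1,\dots,D_q$ be factors of this kind, with arbitrary $\beta_l\sim a_l$. We show by induction on the number of factors that, for every subset $\mathcal J$ of the indices,
$$\Big\|z^{|\mathcal J|}\prod_{l\in\mathcal J}a_l(\theta)\,g\Big\|\le C\|D_1\cdots D_qg\|.$$
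By \eqref{one} and \eqref{dom}, the right side controls both $D_2\cdots D_qg$ and $za_1(\theta)D_2\cdots D_qg$. The latter equals $D_2'\cdots D_q'\,za_1(\theta)g$, where $D_l'$ is a factor of the same kind, with symbol $\beta_l(\la-1)a_1(\la)/a_1(\la-1)$. The induction hypothesis and \eqref{dom} finish the proof.
\end{proof}

Let $\fy$ be a vector of functions, holomorphic on an unbounded sector containing the directions of $I$, and $O(|\zeta|)$ at the origin. We call $\fy$ a \emph{realization} of $\hat w$ if $E^\si(\fy)=0$ for every normal expression $E$ such that $E(\hat w)=0$. Then $f=E(\hat w)\mapsto f^\si=E^\si(\fy)$ is a well defined homomorphism on $\CC$ which commutes with $\theta$. Words act on test functions, with $f$ acting by convolution with $f^\si$. The identity \eqref{nf} holds for this action, because it was obtained only from \eqref{leibniz} and from relations in $\CC$ and in $\HH$.

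\begin{lemm}\label{linear}
Let $\fy$ be a realization. There are $J,C,\ep,\nu_*$ with the following property. If $\nu\ge\nu_*$, $U\ge1$ and $|\fy|_{J,U,\nu}\le\ep$ on a ray, then every vector $g$ of test functions vanishing for $u\le U$ satisfies
$$\|g\|\le C\|\theta^JLg\|,$$
where the norms are taken with $T=2U$.
\end{lemm}

\begin{proof}
All operators involved preserve the vanishing on $[0,U]$. So only the restrictions of the functions $f^\si$ to $[0,U]$ matter. By \eqref{tame}, for suitable $J$ and $\ep$, the finitely many seminorms $|f^\si|_{i,U,\nu}$ used below are bounded.

Write $\|g\|_j=\|\theta^jg\|$ for $j\in\Z$. By \eqref{dom} these norms increase with $j$, and a symbol $b$ is bounded from $\|\cdot\|_{j+i}$ to $\|\cdot\|_j$ if $i>\ind b$. By \eqref{young} and Leibniz's rule for $\theta$, convolution with $f^\si$ is bounded for $\|\cdot\|_j$ when $j\ge0$. In particular $\|\Lambda h\|\le C\|h\|_J$ for large $J$.

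Consider a term \eqref{rem}. We have $(f^\si*h)_\tau=f^\si_\tau*h_\tau$, and $(-\tau)^ik_b$ is the kernel of $b^{(i)}$. So Taylor's formula for $\tau\mapsto f^\si_\tau$ gives
$$R_n(b,f)h=\int_0^1\frac{(1-y)^{n-1}}{(n-1)!}\int_0^\infty\kappa(\tau)\,(\theta^nf^\si)_{y\tau}*h_\tau\,d\tau\,dy,$$
where $\kappa$ is the kernel of $b^{(n)}$. Since $b^{(n)}=O(|\la|^{-2j-2})$, the function $\kappa$ is of class $C^{2j}$ on $\R$, it vanishes for $\tau\le0$, and its derivatives up to that order are $O(e^{C\tau})$. We distribute $\theta^j$ by Leibniz's rule, and remove up to $2j$ derivatives from $h$ by integrating by parts in $\tau$, using $(\theta h)_\tau=-\partial_\tau h_\tau$. With \eqref{young} this gives $\|R_n(b,f)h\|_j\le C\|h\|_{-j}$. By the choice of $j$,
$$\|Rg\|\le C\|g\|_{-1}\le C\nu^{-1}\|g\|.$$

Convolution with $(z\tilde A_i)^\si$ has norm $O(\nu^{-\si})$. Together with \eqref{dom}, this shows that the last three terms of \eqref{nf}, applied to $g$, have norm at most $o(1)\sum_k\|z^kB_k(\theta)g\|$ as $\nu\to\infty$. Lemma~\ref{model} allows us to absorb them. As $B_0=1$, we obtain $\|g\|\le C\|\Lambda Lg\|\le C\|Lg\|_J$.
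\end{proof}

\begin{prop}\label{growth}
If $(\si,\mu,I)$ is adapted, every realization $\fy$ has type $(\si,\mu)$ on the sector of the directions interior to $I$.
\end{prop}

\begin{proof}
Put $E(w)=w-z\Phi(w)$. Let $J$ be as in Lemma~\ref{linear}, and let $J_1\ge J$ be given by \eqref{tame} for $E$ and $j=J+1$. Fix a small $\ep_1>0$. Let $\delta_k=\delta(k+1)^{-2}$, with $\delta$ small and $e^{\delta/\si}\le1.05$. Let $I_0=I$, and obtain $I_{k+1}$ by removing an interval of length $\delta_k$ from each end of $I_k$. Put
$$U_k=(3/2)^k,\qquad\nu_k'=e^{\delta_k}\nu_k,\qquad\nu_{k+1}=e^{\delta_k/\si}\nu_k'.$$
We prove that, if $\nu_0$ is large,
\begin{equation}\label{induc}
|\fy|_{J_1,\,1.2U_k,\,\nu_k}\le(1-2^{-k-1})\ep_1\qquad\text{on the rays of }I_k.
\end{equation}
For $k=0$ this follows from dominated convergence.

Assume \eqref{induc}, and write $U=U_k$. Let $\chi$ be a fixed smooth function, equal to $1$ on $[0,1]$ and to $0$ on $[1.1,\infty)$. On a ray of $I_k$ split $\fy=\psi+g$, where $\psi=\chi(u/U)\fy$. Then $g$ vanishes on $[0,U]$. A convolution with two factors vanishing on $[0,U]$ vanishes on $[0,2U]$. If it has one such factor, its values on $[0,2U]$ involve the other factors only on $[0,U]$, where $\psi=\fy$. Therefore
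$$0=E^\si(\fy)=E^\si(\psi)+Lg\qquad\text{on }[0,2U].$$
The function $h=E^\si(\psi)$ vanishes on $[0,U]$. By \eqref{tame} and \eqref{sup}, $|\theta^Jh|\le C\exp W_{\nu_k}$ on $[0,2U]$. For $u\ge U$ we have
$$W_{\nu_k'}-W_{\nu_k}\ge\delta_kW_{\nu_k}\ge\delta_k\nu_0U.$$
Hence Lemma~\ref{linear}, applied with $\nu=\nu'_k$, gives $\|g\|\le Ce^{-\delta_k\nu_0U}$ on all rays of $I_k$.

On $[1.1U,2U]$ we have $g=\fy$. Take a point on a ray of $I_{k+1}$ with $1.2U\le u\le1.8U$. The disc of radius $\delta_k$ around it, in the variable $\log\zeta$, lies in the region just estimated, and on that disc $W_{\nu_k'}$ is at most $W_{\nu_{k+1}}(u)$. The mean value inequality and Cauchy's estimates give
$$|\theta^i\fy|\,e^{-W_{\nu_{k+1}}(u)}\le CU_k\,\delta_k^{-J_1-1}e^{-\delta_k\nu_0U_k},\qquad i\le J_1,$$
with $C$ independent of $k$ and $\nu_0$. If $\nu_0$ is large, the resulting contribution of $[1.2U_k,1.8U_k]$ to the seminorm is at most $2^{-k-2}\ep_1$, for every $k$. As $1.8U_k=1.2U_{k+1}$, this proves \eqref{induc} for $k+1$.

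The numbers $\nu_k$ have a finite limit $\nu_\infty$. By \eqref{sup}, $|\fy|\le Ce^{V(\nu_\infty u)}$ on the rays of $\bigcap I_k$, and $\delta$ was arbitrarily small.
\end{proof}

\begin{theo}\label{rec}
Let $\hat w$ be the solution of a recursive system. Then the series $E(\hat w)$, with $E$ normal, are multisummable, with levels and singular directions independent of $E$. If $w$ is a sum of $\hat w$, the corresponding sum of $E(\hat w)$ is $E(w)$.
\end{theo}

\begin{proof}
The change of unknown in Proposition~\ref{normal} does not affect the statement. Let $s_1>\dots>s_r\ge0$ be the distinct indices of the $a_l$. Let $\mu_j$ be a weight attached to a largest $a_l$ of index $s_j$, and let $\mu_{r+1}=1$. Put
$$\Sigma_j=\{-\arg\gamma_l:\ \ind a_l=s_j\}+2\pi\Z.$$

By Lemma~\ref{gevrey}, for large $\si$ the function $\BB_\si\hat w$ is entire, so it is a realization. For the weight $\mu_1$ all factors are in case (a), whatever $I$ is. Proposition~\ref{growth} and Lemmas~\ref{transfer} and~\ref{coef} show that every $E(\hat w)$ is $\M^{\mu_1}$-bounded. If $q=0$ these series converge, and we are done.

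Otherwise, let $(d_j)$ be admissible, with $d_j\notin\Sigma_j$. Choose $\eta\in(0,1)$ smaller than the gaps $s_j-s_{j+1}$ and such that $\pi\eta/2<\operatorname{dist}(d_j,\Sigma_j)$ for all $j$. Put $\si_j=s_j+\eta$, and replace the weights by equivalent ones with $s(\mu_j)<\si_j$. For a small interval $I_j$ around $d_j$, the triple $(\si_j,\mu_{j+1},I_j)$ is adapted. Indeed, the factors of index less than $s_j$, greater than $s_j$, and equal to $s_j$ are in cases (a), (b) and (c), respectively.

The entire function $\fy_1=\BB_{\si_1}\hat w$ is a realization. If $\fy_j$ is a realization near $d_j$, it has type $(\si_j,\mu_{j+1})$ there by Proposition~\ref{growth}. For $j<r$, the function $\fy_{j+1}=\AA\fy_j$ is then holomorphic near $d_{j+1}$, and it is a realization by Lemma~\ref{transfer}. By the same lemma, the functions $E^{\si_j}(\fy_j)$, without their constant term, satisfy the hypotheses of Proposition~\ref{chain}. So $E(\hat w)$ is multisummable in $(d_j)$, with sum $\LL_{\si_r}E^{\si_r}(\fy_r)=E(\LL_{\si_r}\fy_r)$.
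\end{proof}

\section{Application to systems of moment differential equations}

We now let recursive systems depend on parameters. Let $\NN_N$ be the set of maps
$$\mm^N\to\C[[z]],\qquad y\mapsto E(y,w(y)),$$
where $w(y)$ solves a system $w=z\Phi(y,w)$, and $E$ and $\Phi$ are normal. These maps have the following properties.
\begin{itemize}
\item[(1)] The coefficient of $z^n$ is a polynomial in the coefficients of $y$ of degree at most $n$.
\item[(2)] They are stable under composition with maps of the same kind with values in $\mm$, since the defining systems can be joined.
\item[(3)] They are stable under the partial derivative with respect to a coefficient of $y$, since the derivative $\dot w$ solves the differentiated system, which is recursive.
\item[(4)] Their linearizations are rows of operators $\sum z^ke_k(\theta)$ with entries of $e_k$ in $\HH_+$. This follows from Lemma~\ref{taylor}(ii) and the geometric series for $(I-z\,d_w\Phi)^{-1}$.
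\end{itemize}

\begin{lemm}\label{implicit}
Let $\Psi\in\NN_N$ be a nonzero map with $\Psi(\hat y)=0$. Then $\hat y$ lies in the image of a map $\Theta:\mm^{N-1}\to\mm^N$ with components in $\NN_{N-1}$.
\end{lemm}

\begin{proof}
By (1), some iterated partial derivative of $\Psi$ does not vanish at $\hat y$. Take one of least order, and omit its last differentiation. By (3) we may thus assume that $\Psi(\hat y)=0$ and $d\Psi(\hat y)\ne0$. Let $z^q(e_1(\theta),\dots,e_N(\theta))$ be the first nonzero term of $d\Psi(\hat y)$, and suppose that $e_N\ne0$.

Write $\Psi(y)=E(y,w(y))$. After substituting $z\Phi(y,w)$ for $w$ a total of $q+1$ times, we may assume that $d_wE$ is divisible by $z^{q+1}$. Choose $K>q$ so large that $1/e_N(\la+K)\in\HH_+$. Let $p$ and $\tilde p$ be the Taylor polynomials of degree $K+q+1$ of $\hat y$ and $w(\hat y)$, and put $y=p+z^Kv$ and $w=\tilde p+z^K\tilde w$. By Lemma~\ref{taylor}(ii), the equations $w=z\Phi(y,w)$ and $E(y,w)=0$ become
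$$\tilde w=z\tilde\Phi(v,\tilde w),\qquad\sum_{i=1}^Ne_i(\theta+K)v_i=zE_1(v,\tilde w),$$
with $\tilde\Phi$ and $E_1$ normal. Take the left side of the last equation as a new unknown in place of $v_N$. We obtain a recursive system with parameters $v_1,\dots,v_{N-1}$. Its solution defines $\Theta=p+z^Kv$, and by uniqueness $\hat y$ is one of the values of $\Theta$.
\end{proof}

We can now prove the main result.

\begin{theo}\label{main}
Let $\HH$ be a Hardy field of symbols, and let $\hat y\in\C[[z]]^N$ be a formal solution of a system
\begin{equation}\label{system}
E_1(y)=\dots=E_\ell(y)=0,
\end{equation}
where the $E_i$ are arbitrary expressions defined at $\hat y$.
\begin{itemize}
\item[(i)] For every $k\in\N$ there is a formal solution $\tilde y\equiv\hat y$ modulo $z^k$ whose components are multisummable, with common levels and singular directions. Its sums are holomorphic solutions of \eqref{system}.
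\item[(ii)] One may take $\tilde y=\hat y$ if $\hat y$ is isolated among the formal solutions. The same holds if $N=1$ and the equations do not hold identically in a neighborhood of $\hat y$.
\end{itemize}
\end{theo}

\begin{proof}
By Lemma~\ref{taylor}(i) we may assume that the $E_i$ are normal and that $\hat y\in\mm^N$. If one of them is not the zero map, Lemma~\ref{implicit} gives a map $\Theta$ with one variable fewer whose image contains $\hat y$. We replace the $E_i$ by the maps $E_i\circ\Theta\in\NN_{N-1}$ and repeat. After at most $N$ steps we obtain $N'\le N$ and a map $\Theta:\mm^{N'}\to\mm^N$, with components in $\NN_{N'}$, such that
$$E_i\circ\Theta=0\quad\text{for all }i,\qquad\hat y=\Theta(\hat v)\quad\text{for some }\hat v.$$
Let $p$ be the Taylor polynomial of $\hat v$ of degree $k$. Then $\tilde y=\Theta(p)$ solves \eqref{system}, and it agrees with $\hat y$ modulo $z^k$ by (1). Its components are values of normal expressions at the solution of a recursive system without parameters. Theorem~\ref{rec} shows that they are multisummable. Applied to the relations $E_i(\tilde y)=0$, it shows that the sums solve the system.

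If $\hat y$ is isolated, then $\tilde y=\hat y$ for large $k$. In the second case of (ii) at least one step takes place, so $N'=0$ and again $\tilde y=\hat y$.
\end{proof}

\begin{coro}\label{coro}
Let the quotients of the sequences $m_1,\dots,m_N$ be eventually given by elements $a_1,\dots,a_N$ of $\HH$ which tend to infinity. Let $r_j\in\N_0$, and let $F_j$ be holomorphic near $(0,\hat y(0))$. Then every formal solution $\hat y$ of
$$z^{r_j}\partial_{m_j}y_j=F_j(z,y_1,\dots,y_N),\qquad j=1,\dots,N,$$
is multisummable, and its sums solve the system.
\end{coro}

\begin{proof}
We show that $\hat y$ is isolated. Put $L=\operatorname{diag}(z^{r_j}a_j(\theta))-z\,\partial_yF(z,\hat y)$ and $n=1+\sum r_j$. Let $H(\la)$ be the matrix over $\HH$ of the action of $L$ on the sums $\sum_{i<n}h_iz^{\la+i}$, modulo $z^{\la+n}$. It has a minor of size $Nn-\sum r_j$ whose entries are constant, except for the addition of the symbols $a_j(\la+i)$ on the diagonal. This minor is nonzero, so the kernel of $H$ has dimension less than $n$.

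If a vector $(h_i(\la))_i$ of the kernel had $h_0\ne0$, its shifts $(0,\dots,0,h_0(\la+i),h_1(\la+i),\dots)$, for $0\le i<n$, would be $n$ independent vectors of the kernel. Hence the coordinates of $h_0$ are combinations over $\HH$ of the rows of $H$. Specializing $\la$ to a large integer $k$, we find that $\val h=k$ implies $\val Lh<k+n$. If $\hat y+h$ is another solution, however, then $\val Lh\ge2k$. So $k$ is bounded.
\end{proof}

With $\HH=\HH_0$, these results apply to any combination of ordinary derivatives, Caputo derivatives and derivatives attached to the sequences $\M_{\alpha,\beta}$. The levels are then again of the form $\M_{\alpha,\beta}$, with $\alpha\ge0$.

\begin{exam}\label{hidden}
The growth of the solutions need not be a power of the given sequence. Let $a$ be the sequence of quotients of $m$, put $\Delta a(n)=a(n+1)-a(n)$, and suppose that $\Delta^2a(n)\ne0$ for $n\ge K$. The equation
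\begin{equation}\label{double}
\partial_m(z^2y)-2z\partial_m(zy)+z^2\partial_my=z^2y+z^{K+1}
\end{equation}
has the isolated solution
$$\hat y=\sum_{n\ge K}y_nz^n,\qquad y_n=\prod_{k=K}^n\frac1{\Delta^2a(k)}.$$
For the Caputo derivative of order $\alpha\in(0,1)$, the quantity $|y_n|^{1/n}$ is of the order of $n^{2-\alpha}$. For $m=\M_{1,-1}$ it is of the order of $n\log^2n$. For the same sequence, the solution of $\partial_m(zy)-z\partial_my=1+zy$ has $|y_n|^{1/n}$ of the order of $\log n$. This is the reason for admitting levels of index $0$.
\end{exam}

\begin{exam}\label{counter}
Theorem~\ref{main} does not extend to all kernels. The function $e(z)=z(e^{-z}+e^{-2z})$ has the moments $m(\la)=\Gamma(1+\la)(1+2^{-1-\la})$. The associated entire function is
$$\sum_{n\ge0}\frac{z^n}{m(n)}=\sum_{k\ge0}\Big(-\frac12\Big)^k\exp(2^{-k}z).$$
It has exponential type, and it is $O(1/|z|)$ on proper subsectors of the left half-plane. So $e$ is a kernel for $(n!)$-summability in the sense of \cite{LMS}. Its quotients $a(n)=n-n/(2^{n+1}+2)$ differ from those of the ordinary derivative by exponentially small terms. Nevertheless, $\Delta^2a(n)\sim-n2^{-n-3}$, and the isolated solution of \eqref{double} satisfies $|y_n|=2^{n^2/2+o(n^2)}$. It is not bounded by any strongly regular sequence, so it is not multisummable.
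\end{exam}

\begin{rema}
The levels and singular directions in Theorem~\ref{rec} are read from the operator $P$ of Proposition~\ref{param}. This operator may contain superfluous factors, and we do not claim that they are minimal. In Theorem~\ref{main}(i) they may depend on $k$.
\end{rema}

\end{document}
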